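\documentclass[twocolumn,prb]{revtex4}
\usepackage{bm}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\St}{{\rm S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\T}{{\rm T}}

\begin{document}

\title{Smooth clustering of inertial particles with memory in random flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  \noindent The transition between fractal clustering and space filling
  of inertial particles disappears when the Basset--Boussinesq history
  force is retained. This is proved for smooth three-dimensional
  incompressible flows that are delta-correlated in time. At every
  Stokes number, for heavy as well as light particles, all long-time
  limits of the particle distribution have an infinitely differentiable
  density, and the correlation dimension in the space of trajectories
  is infinite. For very heavy particles, a fractal range cannot extend
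  below the particle radius, up to an arbitrarily small loss in the
  exponent. The proof rests on a supermartingale built from a
  quaternionic Hankel determinant.
\end{abstract}
\maketitle

\noindent Drops, grains and bubbles do not follow a turbulent fluid
exactly, and they gather in some places while deserting others. The
structure of these accumulations at very small scales affects collision
rates, for instance between cloud droplets.\cite{ffs02}
Bec\cite{b03,b05} traced it to the contraction of position-velocity
space by the Stokes drag. From simulations and a semi-heuristic
argument, he concluded that the particles lie on a fractal set below a
critical Stokes number and fill space above it, light particles being
also able to collapse onto points. Flows that are delta-correlated in
time have since become the reference model for this phenomenon. In such
flows, expansions in the Stokes number are known for the Lyapunov
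dimension\cite{dmow05} and for the correlation
dimension,\cite{bcht08,gmw15} both of which fall below the space
dimension at weak inertia, and the ergodic properties of the linearized
pair dynamics have been proved\cite{ghw11} (see Gustavsson and
Mehlig\cite{gm16} for a review). All these works leave out the history
force. Here we keep it and determine, for all values of the parameters,
which of the three r\'egimes survive. Only the space-filling one does.

The history force is part of the equation of Maxey and Riley\cite{mr83}
for a small sphere. Simulations show that it weakens clustering and can
change the nature of attractors, both in chaotic flows\cite{dt11,gft13}
and in turbulence.\cite{opsib14,d15} The rigorous results of which we
are aware concern individual trajectories,\cite{fh15,pvg19} and not the
small-scale distribution of a suspension. We start from the model of
Ref.~\onlinecite{b03}, in which the fluid acceleration is evaluated
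along the particle path and Fax\'en terms are neglected, and restore the
omitted force. With ${\bf W}=\dot{\bf X}-\bm u({\bf X},t)$, the position
of a particle obeys
\begin{equation}
  \ddot{\bf X}=\beta\frac{d}{dt}\bm u({\bf X},t)-\frac{\bf W}{\St}
  -\kappa\frac{d}{dt}\int_0^t\frac{{\bf W}(s)\,ds}{\sqrt{\pi(t-s)}}.
  \label{eq:mr}
\end{equation}
Here $\beta=3\rho_f/(\rho_f+2\rho_p)$ is given by the fluid and particle
densities, $\St=a^2/(3\beta\eta^2)$ is the Stokes number for a radius
$a$ and a Kolmogorov scale $\eta$, and $\kappa=\sqrt{3\beta/\St}$. We
take $\St>0$ and $0<\beta\le3$, leaving aside the neutral case
$\beta=1$, which is that of tracers. The fluid and the particles are at
rest until the flow is switched on at $t=0$, so that
$\dot{\bf X}=\beta\bm u$ at $t=0^+$. A Laplace transform turns
(\ref{eq:mr}) into
\begin{equation}
  {\bf X}_t={\bf X}_0+\int_0^tG(t-s)\,\bm u({\bf X}_s,s)\,ds,
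  \label{eq:volterra}
\end{equation}
where $G=1-(1-\beta)\psi$ and $\psi$ has the transform
$1/(z+\kappa\sqrt z+1/\St)$. This function of $z$ has no pole in the
plane cut along the negative axis, and its jump across the cut gives
\begin{equation}
  \psi(t)=\frac\kappa\pi\int_0^\infty
  \frac{\sqrt\rho\;e^{-\rho t}\,d\rho}{(1/\St-\rho)^2+\kappa^2\rho}.
  \label{eq:psi}
\end{equation}
Thus $\psi$ decays as $t^{-3/2}$, whereas without the history force it
would equal $e^{-t/\St}$.

The carrier flow is three-dimensional, $2\pi$-periodic and
incompressible. It is a finite sum of Gaussian modes,
\begin{multline}
  \bm u(\bm x,t)\,dt=\sum_{\bm q\in{\cal K}}\sum_{j=1,2}
  u_{\bm q}\,\bm e^j_{\bm q}\big[\cos(\bm q\cdot\bm x)\,db^j_{\bm q}\\
  +\sin(\bm q\cdot\bm x)\,d\tilde b^j_{\bm q}\big],
  \label{eq:flow}
\end{multline}
where the $b$'s and $\tilde b$'s are independent Brownian motions and
$\bm e^1_{\bm q},\bm e^2_{\bm q}$ is an orthonormal basis of the plane
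normal to $\bm q$. The amplitudes $u_{\bm q}>0$ are arbitrary. The
finite set ${\cal K}$ of nonzero integer vectors is only required to
contain the coordinate vectors $\bm e_1,\bm e_2,\bm e_3$ and their three
pairwise sums. We read (\ref{eq:volterra}) in the It\^o sense; there is
no Stratonovich correction, since each mode is a shear wave. The kernel
being bounded, the equation has a unique strong solution.\cite{bm80}

Let ${\bf X}_0$ be independent of the flow, with a bounded probability
density on the periodic cell. The distribution of particles $\mu_t$ is
the law of ${\bf X}_t$ on this cell for a given realization of the flow.
If ${\bf Y}_t$ is a second particle, released independently in the same
realization, and ${\bf R}_t={\bf X}_t-{\bf Y}_t$, the
\emph{concentration spectrum} is
\begin{equation}
  {\cal E}_t(\bm k)\equiv\E\Big|\int e^{i\bm k\cdot\bm x}
  \mu_t(d\bm x)\Big|^2=\E\,e^{i\bm k\cdot{\bf R}_t},
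  \label{eq:spectrum}
\end{equation}
with $\bm k\in\mathbb Z^3$. The strength of the memory is measured by
$\gamma\equiv|1-\beta|\sqrt\beta$. Our result is the following.

\smallskip
\noindent\emph{Theorem. For all $p>0$ and $0<\delta<1$, and all $t\ge0$,}
\begin{equation}
  {\cal E}_t(\bm k)\le C|\bm k|^{-p}+C_0e^{-c_0t}
  \quad\mbox{\it if}\quad|\bm k|^{1-\delta}\ge1/\gamma.
  \label{eq:main}
\end{equation}
\emph{Moreover, for all $\epsilon>0$, with distances taken on the
periodic cell,}
\begin{equation}
  \Prob\Big\{\max_{t\le s\le t+1}{\rm dist}({\bf X}_s,{\bf Y}_s)
  \le\epsilon\Big\}\le C_\beta\,\epsilon^p+C_0e^{-c_0t}.
  \label{eq:paths}
\end{equation}
\emph{The positive constants $c_0$ and $C_0$ depend only on $\St$, the
flow and the bound on the initial density. The constant $C$ depends also
on $p$ and $\delta$, but not on $\beta$, while $C_\beta$ depends also on
$p$ and $\beta$.}
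\smallskip

This has three consequences. First, let $\mu$ be any limit in law of the
random measures $\mu_t$ along a sequence $t\to\infty$; such limits exist
because the cell is compact. The squared modulus of a Fourier
coefficient is a bounded continuous function of the measure, so the
spectrum of $\mu$ decays faster than any power. Every Sobolev norm of
$\mu$ thus has a finite mean square, and \emph{$\mu$ has almost surely
an infinitely differentiable density}. Its Hausdorff and correlation
dimensions equal $3$, and its pair correlation function is bounded and
smooth down to zero separation. There is therefore no critical Stokes
number, and no pointwise clustering. Second, (\ref{eq:paths}) says that
pieces of trajectories have an infinite correlation dimension at long
times, whereas without memory a trajectory is fixed by six numbers.
Third, (\ref{eq:main}) is uniform as $\beta\to0$ at fixed $\St$, where
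$\gamma\simeq a/(\eta\sqrt{3\St})$. Any power-law range in the spectrum
of very heavy particles must then end at wavenumbers of order at most
$(\eta/a)^{1/(1-\delta)}$, for every $\delta>0$.

An analogy suggests why the tail of $\psi$ matters. With exponential
relaxation, two particles that share their recent history but differed
$j$ time units ago are a distance $\lambda^j$ apart. With memory the
distance is only algebraically small in $j$. The random series
$\sum\pm\lambda^j$ lives on a Cantor set when $\lambda<1/2$, while
$\sum\pm j^{-3/2}$ has a smooth density. This is not a proof, because
the relative forcing of two particles vanishes with their separation and
may cancel what they remember. The proof, to which we now turn, has
three steps. A pair is often well separated; after such an episode, its
memory is very unlikely to be erased; and a memory that has not been
erased makes the law of ${\bf R}_t$ smooth.

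Below, $c$ and $C$ are positive constants that may depend on the same
data as $C_0$ and on the integers and exponents being considered, but
never on $\beta$, $t$ or the small parameters $h$ and $\epsilon$. We
write $\|\cdot\|_m$, $m\ge2$, for the $L^m$ norm over realizations and
${\cal F}_t$ for the past at time $t$. It\^o integrals are estimated
throughout by the Burkholder inequality
$\|\int\phi\,d{\bf B}\|_m^2\le C\int\|\phi\|_m^2\,ds$.

We first collect some properties of the kernel and of the noise. By
(\ref{eq:psi}) and the Laplace transform, $\psi$ is positive, decreasing
and convex, with $\psi(0)=1$ and $\int_0^\infty\psi=\St$. Hence
$\psi(t)\le\St/t$ and, by concavity,
$1-\psi(t)\ge\min(t/4\St,1/2)$. Also
$|\psi^{(j)}(t)|\le Ct^{-j}\psi(t/2)$. Since $G$ goes monotonically from
$\beta$ to $1$, we get, for $0\le s\le t$ and $j\ge1$,
\begin{equation}
\begin{gathered}
  c\min(t,1)\le G(t)\le3,\qquad G(s)\le3G(t),\\
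  |G^{(j)}(t)|\le Ct^{-j-1}.
\end{gathered}
\label{eq:G}
\end{equation}
Differentiating under the integral in (\ref{eq:psi}) cancels the
denominator and yields an exact power law,
\begin{equation}
  \partial_t\Big[\Big(\partial_t+\frac1\St\Big)^2-\kappa^2\partial_t\Big]G
  =\frac{3(1-\beta)\kappa}{4\sqrt\pi}\;t^{-5/2}.
  \label{eq:power}
\end{equation}

Rotating each pair $(db^j_{\bm q},d\tilde b^j_{\bm q})$ by the angle
$\bm q\cdot{\bf Y}_t$ produces, by L\'evy's theorem, a new vector
Brownian motion ${\bf B}$. In terms of it the separation, taken in
$\mathbb R^3$, obeys the closed equation
\begin{equation}
  {\bf R}_t={\bf R}_0+\int_0^tG(t-s)\,d{\bf M}_s,\quad
  d{\bf M}=\sigma({\bf R})\,d{\bf B}.
  \label{eq:pair}
\end{equation}
The matrix $\sigma(\bm x)$ has the columns
$u_{\bm q}[\cos(\bm q\cdot\bm x)-1]\bm e^j_{\bm q}$ and
$u_{\bm q}\sin(\bm q\cdot\bm x)\bm e^j_{\bm q}$. With
$d_{\bm q}=|e^{i\bm q\cdot\bm x}-1|$, the covariance of the noise is
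\[
  D\equiv\sigma\sigma^\T=(\tr N)\,I-N,\quad
  N=\sum_{\bm q\in\cal K}u_{\bm q}^2d_{\bm q}^2\,
  \frac{\bm q\bm q^\T}{|\bm q|^2}.
\]
We measure separations by
$Q(\bm x)=\sum_id_{\bm e_i}^2=2\sum_i(1-\cos x_i)$, which is comparable
to the squared distance from $\bm x$ to the lattice $2\pi\mathbb Z^3$.
Choose $i$ such that $d_{\bm e_i}^2\ge Q/3$. For $j\ne i$ we have
$d_{\bm e_i}\le d_{\bm e_j}+d_{\bm e_i+\bm e_j}$, so one of the vectors
$\bm e_j$, $\bm e_i+\bm e_j$ has $d_{\bm q}^2\ge Q/12$. Together with
$\bm e_i$, the two vectors so selected form a basis. All eigenvalues of
$N$ thus lie between $cQ$ and $CQ$. In three dimensions, $\tr D-2\|D\|$
is twice the smallest of them. Consequently there is a number
$0<\theta\le1$, depending only on the flow, such that
\begin{equation}
  cQ\,I\le D\le CQ\,I,\quad\tr D-2(1+\theta)\|D\|\ge cQ.
  \label{eq:elliptic}
\end{equation}
The last inequality is a condition of the type used by Meyers and
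Serrin\cite{ms60} to make a negative power of the distance
superharmonic.

Since $G$ is bounded and monotone,
$\int_0^\infty|G(x+s)-G(x)|^2dx\le Cs$, and therefore
\begin{equation}
  \|{\bf R}_t-{\bf R}_s\|_m\le C|t-s|^{1/2}.
  \label{eq:holder}
\end{equation}
As is usual for Volterra equations,\cite{vz19} we describe the state of
the pair by its \emph{forecast}
\begin{equation}
  {\bf F}_t(r)={\bf R}_0+\int_0^tG(r-s)\,d{\bf M}_s,\qquad r\ge t.
  \label{eq:forecast}
\end{equation}
This is the future separation if the flow were stopped at time $t$. It
is smooth for $r>t$, and ${\bf F}_t(t)={\bf R}_t$.

The \emph{first step} is to show that, for some $r_0>0$ and all
$t,L\ge0$,
\begin{equation}
  \Prob\{Q({\bf R}_s)\le r_0\mbox{ for }t\le s\le t+L\}\le C_0e^{-c_0L}.
  \label{eq:return}
\end{equation}
For flows without memory, such bounds are obtained from negative powers
of the separation.\cite{bs88} We use instead a negative power of
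\[
  U_t=\int_0^\infty e^{-\alpha s}\,Q({\bf F}_t(t+s))\,ds,
\]
with a small $\alpha>0$. Apply It\^o's formula to $Q({\bf F}_t(r))$ for
each $r$ and integrate over $r$, which is allowed since all integrands
are bounded. With $D=D({\bf R}_t)$, this gives
\begin{multline*}
  dU=\big[\alpha U-Q({\bf R})\big]dt+\bm y\cdot d{\bf M}\\
  +\frac12\int_0^\infty e^{-\alpha s}G(s)^2\,
  \tr\big[D\,\nabla^2Q({\bf F}_t(t+s))\big]ds\,dt,
\end{multline*}
where $\bm y=\int_0^\infty e^{-\alpha s}G(s)\nabla Q({\bf F}_t(t+s))ds$
and $\nabla^2Q$ is the Hessian. Put
$\Gamma=\int_0^\infty e^{-\alpha s}G^2ds$. From
$\frac12\nabla^2Q\ge(1-Q/2)I$ and $G\le3$, the last term is at least
$(\Gamma-9U/2)\,\tr D\,dt$. From $|\nabla Q|^2\le4Q$ and the Schwarz
inequality, $|\bm y|^2\le4\Gamma U$. The drift of $V=U^{-\theta}$ is thus
at most
\begin{multline*}
  -\theta U^{-\theta-1}\Big\{\alpha U-Q({\bf R})-\tfrac92U\,\tr D\\
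  +\Gamma\big[\tr D-2(1+\theta)\|D\|\big]\Big\}.
\end{multline*}
By (\ref{eq:G}), $\Gamma\ge ce^{-\alpha}/\alpha$. In view of
(\ref{eq:elliptic}), we can fix $\alpha$, independently of $\beta$, so
that the term containing $\Gamma$ exceeds $2Q({\bf R})$. The drift is
then at most
\[
  -\theta V\big[\alpha+Q({\bf R})\,(1/U-C_1)\big]
\]
for some constant $C_1$. Set $r_0=\alpha/2C_1$ and
$c_0=\theta\alpha/2$. The drift does not exceed $-c_0V$ when
$Q({\bf R})\le r_0$ or $U\le1/C_1$. In the remaining case $V$ is bounded,
so the drift never exceeds $-c_0V+C$. Now $U_0=Q({\bf R}_0)/\alpha$ and
${\bf R}_0$ has a bounded density, so $\E V_0\le C$. Stopping when $U$
gets small and using Fatou's lemma, we find that $U$ never vanishes and
that $\E V_t\le C$ for all $t$. Finally $e^{c_0(s-t)}V_s$, $s\ge t$, is a
supermartingale until $Q({\bf R}_s)$ exceeds $r_0$, and
$V\ge(\alpha/12)^\theta$. This proves (\ref{eq:return}).

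The \emph{second step} is the core of the argument. Let $h$ be small.
Call an event \emph{negligible} if its probability is at most $Ch^m$ for
every $m$. By Markov's inequality, a variable all of whose norms
$\|\cdot\|_m$ are $O(h^{1/4})$ exceeds a fixed constant only on a
negligible event, and this remains true for the largest of $O(h^{-2})$
such variables. Fix $t$ and define
\[
  T=t+\frac h2,\quad J=[T,T+h^3],\quad
  A^2=\int_JQ({\bf F}_t(r))\,dr.
\]
We claim that, for all integers $n,m\ge1$, all $h$ below a threshold
depending on them, and all $\epsilon\ge h^m$,
\begin{equation}
  \Prob\{A\le\epsilon\}\le
  C\Big(\frac{\epsilon}{\gamma h^{9n+5}}\Big)^{n\theta}
  +Ch^m+C_0e^{-c_0t}.
  \label{eq:smallball}
\end{equation}
The exponent $n\theta$ is as large as we please. By enlarging $C_0$ we
may assume $t>2$.

Identify vectors of $\mathbb R^3$ with imaginary quaternions. Let
$\bm v(s)\in\mathbb R^n$ have the components $(T-s)^{-5/4-i}$,
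$0\le i<n$, and consider the $n\times n$ Hankel matrix
\begin{equation}
  H_s=\int_0^s\bm v(r)\bm v(r)^\T\,d{\bf M}_r,\qquad0\le s\le t,
  \label{eq:hankel}
\end{equation}
whose entries are quaternions. We represent these by $2\times2$ complex
matrices, so that $H_s$ becomes anti-Hermitian of order $2n$. For a
quaternionic matrix $Z$ we set $\Delta(Z)=|\det Z|^{1/2}$, the
determinant being that of the complex representation.\cite{a96} Thus
$\Delta(Z)^2$ is the product of the $2n$ singular values, and $\Delta$
is the usual modulus when $n=1$. We shall see that $H_t$ is small when
$A$ is, that $\Delta(H_s)$ is unlikely to decrease much, and that it is
not small at some earlier time.

For the first of these facts, (\ref{eq:G}) and (\ref{eq:forecast}) give
$\|{\bf F}_t^{(j)}(r)\|_m\le Ch^{-j-1/2}$ for $r\in J$ and $j\ge1$.
Integrating the next derivative over $J$ gives the same bound for the
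supremum over $J$. Choose an integer $l>2n+1$ with $2l-1\ge m$. Outside
a negligible event, $\sup_J|{\bf F}_t^{(j)}|\le h^{-j-1}$ for $j=1$ and
$j=l$. Then ${\bf F}_t$ varies by at most $h$ on $J$, so there is a
lattice point $\bm z$ with $|{\bf F}_t-\bm z|^2\le CQ({\bf F}_t)$
throughout $J$. Expand ${\bf F}_t-\bm z$ to order $l-1$ at $T$, and use
the equivalence of norms on polynomials of that degree. If
$A\le\epsilon$, we obtain for $1\le j\le2n+1$
\[
  |{\bf F}_t^{(j)}(T)|\le Ch^{-3j}\big(h^{-3/2}\epsilon+h^{2l-1}\big)
  \le C\epsilon h^{-6n-5}.
\]
The entries of $H_t$ are $\int_0^t(T-r)^{-5/2-j}d{\bf M}_r$ with
$0\le j\le2n-2$. By (\ref{eq:power}) and its derivatives, they are linear
combinations of the above quantities, with coefficients bounded by
$C/\gamma$. Hence, outside a negligible event, $A\le\epsilon$ implies
\begin{equation}
  \|H_t\|\le\zeta\equiv C\epsilon\,\gamma^{-1}h^{-6n-5}.
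  \label{eq:Hsmall}
\end{equation}

The second fact is that
\begin{equation}
  \Phi_s=\Delta(\zeta+H_s)^{-\theta}
  \label{eq:super}
\end{equation}
is a supermartingale. The singular values of $\zeta+H$ are
$(\zeta^2+\nu^2)^{1/2}$, where $\nu$ runs over those of $H$, so $\Phi$ is
a smooth bounded function of $H$. The increments of $H$ have rank one
over the quaternions. For an imaginary quaternion $\bm x$, Sylvester's
determinant identity gives
\[
  \Delta(\zeta+H+\bm v\bm v^\T\bm x)=\Delta(\zeta+H)\,|1+w\bm x|,
\]
where $w=\bm v^\T(\zeta+H)^{-1}\bm v$ is a quaternion. If $\bm w$ is its
imaginary part, $|1+w\bm x|^2=1-2\bm w\cdot\bm x+|w|^2|\bm x|^2$.
Expanding the power $-\theta/2$ of this expression to second order in
$\bm x$, we find that the It\^o drift of $\Phi$ is
\[
  -\frac\theta2\,\Phi\,\big[|w|^2\,\tr D-(2+\theta)\,\bm w^\T D\bm w\big].
\]
It is nonpositive by (\ref{eq:elliptic}), whatever the separation of the
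particles. Note that $\theta$ does not depend on $n$, while $\Delta$ is
homogeneous of degree $n$.

The third fact concerns the grid formed by the multiples of $h$ in
$[t-L-2,t-1]$, where $L=\min(t-2,1/h)$. It has $O(h^{-2})$ points. For a
grid point $s$, put $\tau=T-s$, so that $1\le\tau\le2/h$, and write
$r=s+hx$ with $0\le x\le1$. The components of $\bm v(r)$ are
$(\tau-hx)^{-n-1/4}$ times the powers $(\tau-hx)^j$, $0\le j<n$. There is
hence a real matrix $\Pi$ such that
\begin{gather*}
  \Pi\bm v(r)=(1-hx/\tau)^{-n-1/4}\,\bm p(x),\\
  |\det\Pi|=\tau^{n(n+1/4)}h^{-n(n-1)/2},
\end{gather*}
where $\bm p(x)=(1,x,\dots,x^{n-1})^\T$. We split
$h^{-1/2}\Pi H_{s+h}\Pi^\T=Z_s+Z'_s$, with
\[
  \sqrt h\,Z_s=\Pi H_s\Pi^\T+\int_s^{s+h}\bm p\bm p^\T\,
  \sigma({\bf R}_s)\,d{\bf B}_r.
\]
The remainder satisfies $\|Z'_s\|_m\le C\sqrt h$, by (\ref{eq:holder}).

Condition on ${\cal F}_s$ and suppose that $Q({\bf R}_s)\ge r_0/2$. We
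bound the smallest singular value of $Z_s$ by the rank-one averaging
familiar from random Schr\"odinger operators.\cite{w81} The random part
of $Z_s$ is the Hankel matrix of the $2n-1$ Gaussian vectors
$h^{-1/2}\int x^j\sigma({\bf R}_s)d{\bf B}_r$. Their joint covariance is
the tensor product of the Hilbert matrix with $D({\bf R}_s)$, and is
therefore at least $cI$. Take $n$ distinct points $x_j$ in $[0,1]$; the
vectors $\bm p_j=\bm p(x_j)$ form a basis. Splitting off a small part of
the covariance, we see that $Z_s$ has the law of
\[
  Z=Z^0+\sum_{j=1}^n\bm p_j\bm p_j^\T\,\bm g_j.
\]
Here the $\bm g_j$ are independent centered Gaussian vectors of
$\mathbb R^3$ with covariance $cI$, and $Z^0$ is an anti-Hermitian
quaternionic matrix independent of them. For $\lambda>0$, let
$w_j=\bm p_j^\T(\lambda+Z)^{-1}\bm p_j$, and let $w_j^0$ be its value at
$\bm g_j=0$. The Hermitian part of $(\lambda+Z)^{-1}$ is the positive
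matrix $K=\lambda(\lambda^2+Z^*Z)^{-1}$, so $w_j^0\ne0$. The resolvent
identity reads $w_j=w_j^0-w_j^0\bm g_jw_j$, that is
$w_j=(1/w_j^0+\bm g_j)^{-1}$. Since $1/|\bm x|$ is locally integrable in
$\mathbb R^3$, averaging over $\bm g_j$ gives $\E|w_j|\le C$, uniformly
in $\lambda$ and $Z^0$. On the other hand,
$\sum_j{\rm Re}\,w_j\ge c\|K\|$, and $\|K\|\ge1/2\lambda$ if $Z$ has a
singular value at most $\lambda$. By Markov's inequality, this happens
with probability at most $C\lambda$. We fix $\lambda$ so that
$C\lambda\le1/2$.

Call a grid point $s$ \emph{bad} if $Q({\bf R}_s)\ge r_0/2$ and $Z_s$ has
a singular value at most $\lambda$. This event belongs to
${\cal F}_{s+h}$ and has probability at most $1/2$ given ${\cal F}_s$. A
run of $\lfloor h^{-1/2}\rfloor$ consecutive bad points anywhere on the
grid is therefore negligible. So is the event that $\|Z'_s\|>\lambda/2$
at some grid point. By (\ref{eq:return}), except with probability
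$C_0e^{-c_0L}$, there is a time in $[t-L-2,t-2]$ at which
$Q({\bf R})>r_0$. By (\ref{eq:holder}) and Kolmogorov's continuity
criterion, the oscillation of ${\bf R}$ over an interval of length
$4\sqrt h$ is $O(h^{1/4})$ in every norm $\|\cdot\|_m$. Covering
$[t-L-2,t]$ by overlapping intervals of that length, we see that
$Q({\bf R})$ then stays above $r_0/2$ for a further time $2\sqrt h$,
outside a negligible event. One of the grid points $s$ in this stretch is
not bad. At that point all singular values of $Z_s+Z'_s$ exceed
$\lambda/2$, and
\begin{equation}
  \Delta(H_{s+h})\ge(\det\Pi)^{-2}\big(\lambda\sqrt h/2\big)^n
  \ge c\,h^{3n^2}.
  \label{eq:large}
\end{equation}

To combine the three facts, let $s_*$ be the first multiple of $h$ in
$[0,t]$ at which $\Delta(H)$ is at least the right-hand side of
(\ref{eq:large}). This stopping time exists except with probability
$Ch^m+C_0e^{-c_0t}$, after enlarging $C_0$. We have
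$\Phi_{s_*}\le Ch^{-3n^2\theta}$, whereas $\|H_t\|\le\zeta$ implies
$\Phi_t\ge(2\zeta)^{-n\theta}$. Optional stopping yields
\[
  \Prob\{s_*\mbox{ exists},\ \|H_t\|\le\zeta\}
  \le C\big(\zeta h^{-3n}\big)^{n\theta}.
\]
With (\ref{eq:Hsmall}), this proves (\ref{eq:smallball}).

The \emph{third step} is an integration by parts in the manner of
Bismut.\cite{b81} Put $\bm e=\bm k/|\bm k|$ and
\[
  \ell^2=\int_t^{t+h}G(t+h-s)^2\,
  \big|\sigma({\bf F}_t(s))^\T\bm e\big|^2ds.
\]
Since $t+h-s\ge h/4$ on $J$, (\ref{eq:G}) and (\ref{eq:elliptic}) give
$chA\le\ell\le C$. We show that, for every $m$,
\begin{equation}
  \big|\E\big[e^{i\bm k\cdot{\bf R}_{t+h}}\big|{\cal F}_t\big]\big|
  \le C(|\bm k|\ell)^{-m}+Ch^m.
  \label{eq:ibp}
\end{equation}
Condition on ${\cal F}_t$ and move the time origin to $t$. The forecast
is then a given function $\bm f$ on $[0,h]$, and we may assume $\ell>0$.
The function $\bm g(s)=G(h-s)\sigma(\bm f(s))^\T\bm e/\ell$ has unit
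$L^2$ norm. When $d{\bf B}$ is shifted by $z\bm g\,ds$, with $|z|\le1$,
the deviation $\bm\xi={\bf R}-\bm f$ solves
\begin{equation}
  \bm\xi_r=\int_0^rG(r-s)\,\sigma(\bm f(s)+\bm\xi_s)\,
  \big[d{\bf B}_s+z\bm g(s)ds\big].
  \label{eq:xi}
\end{equation}
By (\ref{eq:G}) and (\ref{eq:elliptic}),
$\int_0^rG(r-s)^2\|\sigma(\bm f(s))\|^2ds\le C\ell^2$ for $r\le h$. As
$\sigma$ is Lipschitz, it follows that
$\|\bm\xi_r\|_m^2\le C\ell^2+C\int_0^r\|\bm\xi_s\|_m^2ds$, and Gronwall's
lemma gives $\|\bm\xi_r\|_m\le C\ell$. All derivatives of $\sigma$ are
bounded, so the same estimate, applied to difference quotients, shows
that $\bm\xi$ is smooth in $z$ in every $L^m$. The equation for
$\partial_z^j\bm\xi$ is linear with bounded coefficients. Its source
consists of integrals of products of lower derivatives and, for $j=1$, of
$\int G\sigma(\bm f+\bm\xi)\bm g\,ds$. By induction,
$\|\partial_z^j\bm\xi_r\|_m\le C\ell$ for all $j$.

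Let $\varphi=\bm e\cdot\bm\xi_h/\ell$, and denote by $\partial$ the
$z$-derivative at $z=0$. All the $\partial^j\varphi$ are bounded in every
$L^m$. By (\ref{eq:xi}) and the choice of $\bm g$,
\begin{multline*}
  \ell\,(\partial\varphi-1)=\bm e\cdot\int_0^hG(h-s)\Big\{
  \big[\sigma(\bm f+\bm\xi)-\sigma(\bm f)\big]\bm g\,ds\\
  +(\partial\bm\xi\cdot\nabla)\sigma(\bm f+\bm\xi)\,d{\bf B}_s\Big\},
\end{multline*}
whence $\|\partial\varphi-1\|_m\le C\sqrt h$. Take a smooth function
$\chi$ with values in $[0,1]$, equal to $1$ on $[3/4,5/4]$ and supported
in $[1/2,3/2]$. Inserting the factor $\Psi=\chi(\partial\varphi)$ in the
expectation in (\ref{eq:ibp}) changes it by at most $Ch^m$. The
Cameron--Martin formula gives $\E\,\partial\Theta=\E\,{\cal N}\Theta$ for
the functionals $\Theta$ at hand, where
${\cal N}=\int\bm g\cdot d{\bf B}$ is a standard Gaussian variable and
$\partial{\cal N}=1$. With $\omega=|\bm k|\ell$, we deduce
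\[
  \E\big[e^{i\omega\varphi}\Psi\big]=\frac1{i\omega}\,
  \E\Big[e^{i\omega\varphi}\,({\cal N}-\partial)
  \frac\Psi{\partial\varphi}\Big].
\]
Repeating this $m$ times produces a factor $\omega^{-m}$ and an integrand
of bounded mean, because $\partial\varphi\ge1/2$ wherever $\Psi$ or one
of its derivatives is nonzero. This proves (\ref{eq:ibp}).

The theorem now follows by choosing the parameters. For (\ref{eq:main}),
we may suppose that $|\bm k|$ is large and $t\ge1$, since
${\cal E}_t\le1$. Take $n\ge4p/\theta\delta$ and set
\[
  \epsilon=|\bm k|^{\delta/2-1},\qquad h^{9n+5}=|\bm k|^{-\delta/4}.
\]
Choose $m$ such that $h^m\le|\bm k|^{-p-1}$, and apply
(\ref{eq:smallball}) and (\ref{eq:ibp}) at time $t-h$. When
$|\bm k|^{1-\delta}\ge1/\gamma$, we have
$\epsilon/(\gamma h^{9n+5})\le|\bm k|^{-\delta/4}$, so that
$\Prob\{A\le\epsilon\}\le C|\bm k|^{-p}+C_0e^{-c_0t}$. On the
complementary event, $|\bm k|\ell\ge c|\bm k|^{\delta/4}$ and the
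right-hand side of (\ref{eq:ibp}) is at most $C|\bm k|^{-p}$. This is
(\ref{eq:main}).

For (\ref{eq:paths}), we may suppose that $\epsilon$ is small. Take
$n\ge2p/\theta$, $h^{9n+5}=\epsilon^{1/2}$, and $m$ such that
$h^m\le\epsilon^{p+1}$. On the event considered,
$Q({\bf R}_s)\le\epsilon^2$ for $t\le s\le t+1$. For $r\in J$, the
difference ${\bf R}_r-{\bf F}_t(r)=\int_t^rG(r-s)\,d{\bf M}_s$ then
coincides with the same integral restricted to the times at which
$Q({\bf R}_s)\le\epsilon^2$. The norms $\|\cdot\|_m$ of the restricted
integral are $O(\epsilon\sqrt h)$. As $\sqrt Q$ is Lipschitz and $J$ has
length $h^3$, the event implies $A\le\epsilon$, up to a negligible one.
Then (\ref{eq:smallball}) gives (\ref{eq:paths}), and the proof is
complete.

The history force is usually regarded as a correction which modifies the
fractal dimension of the clusters. Daitche,\cite{d15} for example, fitted
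the pair statistics of simulated turbulence at separations between
$0.1\eta$ and $10\eta$. He found that memory raises the correlation
dimension considerably for bubbles and hardly at all for water drops in
air. In the flows considered here, a fitted dimension below $3$ can only
describe an intermediate range of scales. The predictions of the model
without memory\cite{b03,dmow05,bcht08} are not contradicted, but they
show that the limit $\beta\to0$ is singular: the dimension is exactly $3$
for every $\beta>0$, while it is predicted to be smaller at $\beta=0$ and
small $\St$. In the proof, the difference lies in (\ref{eq:power}). An
exponential kernel and its derivatives span a space of fixed dimension,
whereas the Basset kernel provides Hankel matrices of every order.

Several questions are left open. The theorem does not say that the
limiting density is uniform, and its fluctuations may be very large when
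$\gamma$ is small. We have not shown that the limit law is unique, nor
that the scale $\gamma$ in (\ref{eq:main}) is optimal, and the constants
have not been estimated. The second inequality in (\ref{eq:elliptic})
fails in two dimensions, and the martingale arguments do not apply to
flows with a finite correlation time. Finally, fluid inertia makes the
history kernel decay faster than Basset's at long times.\cite{lb93} The
analogy with random series suggests that any algebraic tail should
suffice to smooth the clusters, but our proof uses the exact form of the
classical kernel.

\end{document}
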